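\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}

\begin{document}

\title{On the Logvinenko--Sereda constant of a union of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set of density $\gamma$ and a spectrum made of $n$ intervals of length
$b$, the constant in the Logvinenko--Sereda inequality can be as large as
$\exp(c\,nb/\sqrt\gamma)$. The bound $(C/\gamma)^{Cn(1+b)}$, suggested by the
theorems of Kovrijkine and of Nazarov, is therefore false.
\end{abstract}

\maketitle

\section{Thick sets and the Logvinenko--Sereda inequality}

Let us first fix the notation and recall the classical facts, for which the
book of Havin and J\"oricke \cite{HJ} may be consulted. We put
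$\widehat f(\xi)=\int_\RR f(x)e^{-ix\xi}dx$ and write $\Phi(D)$ for the
operator which multiplies $\widehat f$ by $\Phi$. The norms of $L^2(\RR)$ and
$L^2(E)$ are $\|\cdot\|$ and $\|\cdot\|_E$, and $H^k$ is the Sobolev space of
order $k$. The space $PW(\Sigma)$ consists of the $f\in L^2(\RR)$ with
$\widehat f=0$ outside $\Sigma$. The letters $c,C$ denote positive absolute
constants.

A measurable set $E\subset\RR$ is \emph{$\gamma$-thick} if it meets every
interval of length $1$ in measure at least $\gamma$ (other lengths reduce to
this one by dilation). Let $K(E,\Sigma)$ be the least constant such that
$$\|f\|\le K(E,\Sigma)\,\|f\|_E\qquad\text{for all }f\in PW(\Sigma).$$
Let $K(\gamma,n,b)$ be its supremum when $E$ is $\gamma$-thick and $\Sigma$ is
a union of $n$ intervals of length $b$.

Logvinenko and Sereda \cite{LS} obtained
$K(\gamma,1,b)\le\exp(C(1+b)/\gamma)$. Kovrijkine \cite[Theorem 1]{K}
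replaced this exponential of $1/\gamma$ by a power,
\begin{equation}\label{one}
K(\gamma,1,b)\le (C/\gamma)^{C(1+b)},
\end{equation}
and showed that only the value of $C$ can be improved.

\section{Spectra made of several intervals}

Nazarov's form of Tur\'an's lemma \cite{N} says that on a unit interval a sum
of $n$ imaginary exponentials is at most $(C/\gamma)^{n-1}$ times its supremum
on any subset of measure $\gamma$, whatever the frequencies. Kovrijkine
\cite[Theorem 2]{K} deduced from it that
\begin{equation}\label{several}
K(\gamma,n,b)\le (C/\gamma)^{\,b(C/\gamma)^n+n-1/2},
\end{equation}
and noted that he had not sought the best estimate. Egidi and Veseli\'c
\cite[Section 2]{EV} carried both theorems over to tori. They left open in what
sense the constant for several intervals could be optimal, and contrasted it
with the polynomial dependence on $1/\gamma$ in \eqref{one}.

There is an obvious candidate for the optimal bound:
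\begin{equation}\label{guess}
K(\gamma,n,b)\le (C/\gamma)^{Cn(1+b)}.
\end{equation}
By \eqref{one} it holds, and is sharp, when the $n$ intervals are placed end
to end. By \eqref{several} it holds for all positions of the intervals as
$b\to0$. It also holds for $1$-periodic sets $E$, since periodization then
produces trigonometric polynomials with $O(n(1+b))$ terms. The only lower bounds
that we know in the literature come from a single interval or from exponential
sums, and they agree with \eqref{guess}.

We prove in this Note that \eqref{guess} is false. For small $\gamma$, for
$b\ge1$ and for all large $n$,
$$K(\gamma,n,b)\ge\exp\bigl(c\,nb/\sqrt\gamma\bigr)$$
(Theorem \ref{main}). Thus an exponential of a power of $1/\gamma$, which
\eqref{one} had removed for one interval, is unavoidable in any bound whose
exponent is linear in the size of the spectrum. We begin with an upper bound,
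which shows that a counterexample must be built from very short intervals, and
which our example will attain.

\section{Sets containing intervals}

\begin{theorem}\label{upper}
Let $0<\rho\le1$. Suppose that every interval of length $1$ contains an
interval of length $\rho$ lying in $E$. If $\Sigma$ is a union of $n$ intervals
of length $b$, then $K(E,\Sigma)\le(C/\rho)^{Cn(1+b)}$.
\end{theorem}

Put $N=\lceil n(12b+2)\rceil$ and $h=\rho/(4N)$. The translation
$Tf(x)=f(x+h)$ multiplies $\widehat f$ by $z=e^{ih\xi}$. Take equally spaced
points on the unit circle, with angular spacing $\alpha\in[h/12,h/6]$. Let
$z_1,\dots,z_{N'}$ be those which are nearest to $e^{ih\xi}$ for some
$\xi\in\Sigma$, so that $N'\le N$. For $f\in PW(\Sigma)$ put
$$q_j(z)=\prod_{l\ne j}(z-z_l)^2,\qquad g_j=q_j(T)f.$$

The polynomial $q_j$ has degree less than $2N$, and the moduli of its
coefficients add up to at most $4^N$. Hence $\|g_j\|_{E'}\le4^N\|f\|_E$, where
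$E'$ is the set of $x$ such that $x,x+h,\dots,x+2Nh\in E$. For every $x$ there
is an integer $s\in[0,1/h]$ with $x+sh\in E'$. Moreover
$|g_j(x)|\le|g_j(x+h)|+|(T-z_j)g_j(x)|$. Iterating this, we get
$\|g_j\|\le 2h^{-1}(\|g_j\|_{E'}+\|(T-z_j)g_j\|)$, and so
\begin{equation}\label{poincare}
\sum_j\|g_j\|^2\le 8h^{-2}N16^N\|f\|_E^2+8h^{-2}\sum_j\|(T-z_j)g_j\|^2.
\end{equation}

Let $\xi\in\Sigma$, let $z_l$ be nearest to $z=e^{ih\xi}$, and put
$\eta=|z-z_l|\le\alpha/2$. The $s$-th nearest of the other points is at
distance at least $s\alpha/\pi$ from $z$. Therefore
$$\sum_j|z-z_j|^2|q_j(z)|^2
\le|q_l(z)|^2\Bigl(\eta^2+\frac{\pi^4\eta^4}{6\alpha^2}\Bigr)
\le2\alpha^2|q_l(z)|^2.$$
Since $16\alpha^2/h^2<1/2$, Plancherel's theorem shows that the last term of
\eqref{poincare} is at most half of the left side. The same distances give
$$|q_l(z)|^{1/2}\ge(N'-1)!\,(\alpha/\pi)^{N'-1}\ge\bigl(\rho/(48\pi e)\bigr)^N,$$
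because $s!\ge N^se^{-N}$ for all $s\ge0$. Thus the left side of
\eqref{poincare} is at least $(\rho/(48\pi e))^{4N}\|f\|^2$, and the theorem
follows.

\section{An extension problem}

For $0<\tau\le1/4$ and $0<\ell\le1$ consider the periodic set
$$E_\ell=\ell\ZZ+[-\tau\ell,\tau\ell].$$
We shall write a function of $H^k$, on $E_\ell$ only, as the sum of a smoother
function and a rougher one. The small density of $E_\ell$ will give estimates
better than those available on the whole line. Two preliminaries are needed.

Let $h>0$ and let $r\ge1$ be an integer. The function
$\beta(\xi)=(\sin(h\xi)/h\xi)^2$ is the Fourier transform of a probability
density on $[-2h,2h]$. It satisfies $\beta\le(h\xi)^{-2}$ and
$1-\beta\le(h\xi)^2$. We substitute it in the maximally flat polynomial used by
Daubechies \cite{D}:
$$\Phi_{r,h}=\sum_{j=r}^{2r-1}\binom{2r-1}{j}\beta^j(1-\beta)^{2r-1-j}.$$
This is a tail of the binomial distribution, so $0\le\Phi_{r,h}\le1$,
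$\Phi_{r,h}\le(4\beta)^r$ and $1-\Phi_{r,h}\le(4(1-\beta))^r$. Hence:

\begin{lemma}\label{smooth}
The operator $\Phi_{r,h}(D)$ enlarges supports by at most $4rh$, and
$$0\le\Phi_{r,h}(\xi)\le\min\Bigl(1,\frac2{h|\xi|}\Bigr)^{2r},\qquad
0\le1-\Phi_{r,h}(\xi)\le\min(1,2h|\xi|)^{2r}.$$
\end{lemma}

\begin{lemma}\label{hermite}
Given $c_0,\dots,c_{s-1}$, there is a polynomial $H$ with $H^{(j)}(0)=c_j$ and
$H^{(j)}(1/4)=0$ for $0\le j<s$, and with
$$\|H^{(s)}\|_{[0,1/4]}\le2s\sum_{i=0}^{s-1}|c_{s-1-i}|\,\frac{(4s^2)^i}{i!}.$$
\end{lemma}

Take $H(x)=\int_{1/4}^x\frac{(x-t)^{s-1}}{(s-1)!}w(t)\,dt$, so that
$H^{(s)}=w$. The conditions at $0$ say that
$$\int_0^{1/4}w(t)P(t)\,dt=\sum_i(-1)^{i+1}c_{s-1-i}P^{(i)}(0)$$
for every polynomial $P$ of degree less than $s$. There is a polynomial
solution $w$ whose $L^2$ norm is the norm of this linear form. The orthonormal
Legendre polynomials $P_j$ of $[0,1/4]$ satisfy, for $i\le j<s$,
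$$|P_j^{(i)}(0)|=2\sqrt{2j+1}\;\frac{4^i\,(j+i)!}{i!\,(j-i)!}
\le2\sqrt{2j+1}\;\frac{(4s^2)^i}{i!}.$$
As $\sum_{j<s}(2j+1)=s^2$, the lemma follows.

\begin{theorem}\label{exchange}
There is an absolute constant $B\ge1$ with the following property. Let
$k\ge2$ and $1\le p,q\le k$ be integers such that
$$\tau k^2\le\min(p,q)^2,\qquad k\le2^{\min(p,q)}.$$
Let $G\in H^k$ have compact support. Then there are $G_+\in H^{k+p}$ and
$G_-\in H^{k-q}$, supported within distance $5$ of the support of $G$, such
that $G=G_++G_-$ on $E_\ell$ and
$$\|G_+^{(k+p)}\|\le\Bigl(\frac{Bk^2}{p\ell}\Bigr)^p\|G^{(k)}\|,\qquad
\|G_-^{(k-q)}\|\le\Bigl(\frac{B\tau\ell}{q}\Bigr)^q\|G^{(k)}\|.$$
\end{theorem}

By dilation we may suppose $\ell=1$, and we normalize $\|G^{(k)}\|=1$. Put
$h=p/k^2\le1/2$, $V=\Phi_{k,h}(D)G$ and $U=G-V$. By Lemma \ref{smooth} both
functions are supported within distance $4$ of the support of $G$, and
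$$\|V^{(k+p)}\|\le(2/h)^p,\qquad\|U^{(j)}\|\le(2h)^{k-j}\quad(0\le j\le k).$$
For $a\in\ZZ$ define $A_a\ge0$ by
$$A_a^2=\sum_{j=0}^k(2h)^{2(j-k)}\|U^{(j)}\|_{[a-1/2,a+1/2]}^2.$$
Then $\sum_aA_a^2\le k+1$. On a unit interval, $|u|$ is bounded by the sum of
the $L^2$ norms of $u$ and $u'$. So $|U^{(j)}(a)|\le2A_a(2h)^{k-j-1}$ for $j<k$.

Let $P$ be the Taylor polynomial of $U$ at $a$ of degree $k-1$, and let
$Q=U-P$. We have $\tau/h\le p$. For $|x-a|\le\tau$ and $j<k$, Taylor's formula
therefore gives
$$|P^{(j)}(x)|\le2A_a\,e^{p/2}(2h)^{k-j-1},\qquad
|Q^{(j)}(x)|\le A_a\frac{\tau^{k-j-1}}{(k-j-1)!}.$$
With Young's inequality it also gives
$\|Q^{(k-q)}\|_{[a-\tau,a+\tau]}\le A_a\tau^q/q!$.

We keep $P$ on $[a-\tau,a+\tau]$, and bring it to zero on each of the two
adjacent intervals of length $1/4$ by Lemma \ref{hermite} with $s=k+p$. As
$8s^2h\le32p$, the $s$-th derivative of each of these two pieces has norm at most
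$$4sA_a\,e^{p/2}(2h)^{-p}\sum_{i\ge p}\frac{(8s^2h)^i}{i!}
\le8kA_a\,(e^{33}/h)^p.$$
We do the same for $Q$ with $s=k-q$; if $q=k$ we extend $Q$ by zero. Since
$(q+i)!\ge q!\,q^i$ and $s^2\tau/q\le q$, the corresponding bound is
$$2sA_a\frac{\tau^q}{q!}\sum_{i\ge0}\frac{(4s^2\tau/q)^i}{i!}
\le2kA_a\,(e^5\tau/q)^q.$$

These extensions are supported in $[a-1/2,a+1/2]$, and vanish if $A_a=0$. Their
sums over $a$ are functions $\widetilde P\in H^{k+p}$ and
$\widetilde Q\in H^{k-q}$, with $\widetilde P+\widetilde Q=U$ on $E_1$. Put
$G_+=V+\widetilde P$ and $G_-=\widetilde Q$. Summing squares over $a$ gives the
stated estimates up to a factor $Ck^{3/2}$. The hypothesis $k\le2^{\min(p,q)}$
lets us absorb that factor in $B$.

\section{Measures with a gap and a thin spectrum}

From now on $m$ is an integer larger than a suitable absolute constant,
$\theta=8^m$, and $R\ge\theta$ is an integer. Convolution with the following
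measure leaves a function supported in $[-L,L]$ unchanged on that interval, but
confines its spectrum to a periodic set of very small density.

\begin{lemma}\label{thin}
Let $L>0$ and $h=3\theta L/R$. There is a measure $\nu=\delta_0+\nu'+\nu''$
such that:
\begin{itemize}
\item[(a)] $\nu$ and $\nu'$ have total variation at most $2^R$, and $\nu''$ has
total variation at most $4^{-m^2R}$;
\item[(b)] $\nu'$ is supported in $3L\le|x|\le12\theta^2L$;
\item[(c)] $\widehat\nu(\xi)=0$ unless
$\operatorname{dist}(h\xi,2\pi\ZZ)\le4^{-m}$.
\end{itemize}
\end{lemma}

Put $J=\lfloor R/\theta\rfloor$, $X=\theta R$, $M=2^mR$, and
$$\varphi(t)=\Bigl(\frac{\sin(t/X)}{t/X}\Bigr)^{M}\;
\prod_{s=1}^J\Bigl(1-\frac{t^2}{s^2}\Bigr),\qquad
\nu=\sum_{t\in\ZZ}\varphi(t)\,\delta_{th}.$$
Let $\nu'$ collect the terms with $J<|t|\le4X$, and $\nu''$ those with
$|t|>4X$. Then $\nu=\delta_0+\nu'+\nu''$, and (b) holds.

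For $|t|>J$ the product is at most $(|t|^J/J!)^2$ in modulus. Also
$X^J/J!\le(e\theta^2)^{R/\theta}\le2^{R/4}$ and $M-2J\ge2+M/2$. Hence, for
$|t|>J$,
$$|\varphi(t)|\le2^{R/2}\min(1,X/|t|)^{2+M/2}.$$
Since $\sum_{t\in\ZZ}\min(1,X/|t|)^2\le5X\le2^{R/2}$, the total variation of
$\nu$ is at most $2^R$, and that of $\nu''$ at most $2^{R-M}\le4^{-m^2R}$.
This is (a). Finally $\varphi$ is $O(t^{-2})$ and has exponential type
$M/X=4^{-m}$. So (c) follows from Poisson's formula
$\widehat\nu(\xi)=\sum_{s\in\ZZ}\widehat\varphi(h\xi+2\pi s)$.

\begin{remark}
The function $\varphi$ is a standard example of superoscillation, a phenomenon
discussed by Berry \cite{Be}. The successive corrections of the next section
are in the spirit of Menshov's correction theorem.
\end{remark}

\section{The constant $K(\gamma,n,b)$ for a large number of intervals}

\begin{theorem}\label{main}
There are absolute constants $c,C,\gamma_0>0$ such that
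$$K(\gamma,n,b)\ge\exp\Bigl(\frac{c\,nb}{\sqrt\gamma}\Bigr)$$
whenever $0<\gamma\le\gamma_0$, $n\ge\exp(C\gamma^{-2})$ and $b\ge1$. For each
$\gamma$ one set $E$, a locally finite union of intervals, serves for all these
$n$ and $b$. In particular \eqref{guess} fails for every value of its constant.
\end{theorem}

We shall approximate a bump function supported off $E$ by an element of
$PW(\Sigma)$, modulo functions which vanish on $E$ and on the support of the
bump. Lemma \ref{thin} moves the error to a region where $E$ has a period of our
choice. There Theorem \ref{exchange} trades it for smaller errors of higher and
lower smoothness, and we start again.

\medskip
\emph{The parameters.} With $B$ from Theorem \ref{exchange}, put for
$1\le i\le m$
$$\tau=\frac1{128B^2m^2},\qquad\ell_i=2^{i-m-1},\qquad
\omega_i=\frac{16Bm^2}{\ell_i},\qquad M_i=\prod_{s=1}^i(R\omega_s)^R,$$
and put $M_0=1$, $\sigma=128BmR$, $\Omega=R\omega_1$. The $\omega_i$ decrease
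and $1\le\Omega/\sigma\le4^m$, so
\begin{equation}\label{weights}
M_i\le\Omega^{iR}\le4^{m^2R}\sigma^{iR}\qquad(0\le i\le m).
\end{equation}

\medskip
\emph{The set $E$.} For $j\ge1$ let $L_j=\theta^{3j}$ and
$Z_j=\{L_j<|x|\le L_{j+1}\}$. On $[-L_1,L_1]$ let $E$ coincide with $E_{1/2}$.
On $Z_j$ let it coincide with $E_{\ell_i}$, where $1\le i\le m$ and
$i\equiv j\pmod m$.

Every unit interval contains an interval of length $1/2$ lying in one of these
regions, and all the periods divide $1/2$. Hence $E$ is $\tau$-thick, and every
unit interval contains an interval of $E$ of length $4^{-m}<\tau\ell_1$. Note
that $E$ does not meet $S=[1/8,3/8]$.

\medskip
\emph{The spectrum.} Put $h_j=3\theta L_j/R$ and
$$\Sigma=[-\sigma,\sigma]\cup\bigcup_{j=1}^{2m^3}
\bigl\{|\xi|\le\Omega:\ \operatorname{dist}(h_j\xi,2\pi\ZZ)\le4^{-m}\bigr\}.$$
The $j$-th set consists of at most $\Omega h_j=3\omega_1\theta^{3j+1}$
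intervals, of total length at most $2\cdot4^{-m}\Omega$. As $m$ is large,
\begin{equation}\label{size}
\Sigma\text{ is a union of at most }e^{14m^4}\text{ intervals, and }
|\Sigma|\le257BmR.
\end{equation}
We claim that
\begin{equation}\label{claim}
K(E,\Sigma)\ge2^{m^2R/2-1}.
\end{equation}

\medskip
\emph{The recursion.} Let $W$ be the space of functions in $L^2(\RR)$ which
vanish on $E\cup S$. Let $d(g)$ be the distance in $L^2(\RR)$ from $g$ to
$PW(\Sigma)+W$; it is a seminorm. For an integer $t\ge0$ let $a_t$ be the
supremum of $d(g)$ over all $0\le i\le m$ and all $g\in H^{iR}$ such that
\begin{equation}\label{class}
\operatorname{supp}g\subset[-L_{tm+1},L_{tm+1}],\qquad\|g^{(iR)}\|\le M_i.
\end{equation}
Since $[-\sigma,\sigma]\subset\Sigma$, every $g\in H^k$ satisfies
\begin{equation}\label{trivial}
d(g)\le\sigma^{-k}\|g^{(k)}\|.
\end{equation}
By \eqref{weights} this gives $a_t\le4^{m^2R}$ for all $t$. We now show that
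\begin{equation}\label{recursion}
a_t\le3\cdot2^R+2^{-R}a_{t+1}\qquad(0\le t<2m^2).
\end{equation}

Let $g$ satisfy \eqref{class}. If $i=0$ then $d(g)\le1$, so suppose $i\ge1$.
Put $k=iR$ and $j=tm+i\le2m^3$. Take the measure of Lemma \ref{thin} with
$L=L_j$, and write
$$g=g*\nu-g*\nu''-G,\qquad G=g*\nu'.$$
By (c), the part of $g*\nu$ with spectrum in $[-\Omega,\Omega]$ belongs to
$PW(\Sigma)$. So (a) and \eqref{weights} give
$d(g*\nu)\le\Omega^{-k}2^RM_i\le2^R$. By (a), \eqref{weights} and
\eqref{trivial}, we also have $d(g*\nu'')\le1$.

The function $G$ is supported in $2L_j\le|x|\le13\theta^2L_j$, and
$\|G^{(k)}\|\le2^RM_i$. All points within distance $m+5$ of its support lie in
$Z_j$, hence in $[-L_{(t+1)m+1},L_{(t+1)m+1}]$. Apply Theorem \ref{exchange}
with $\ell=\ell_i$ and $q=R$, taking $p=R$ if $i<m$ and $p=k$ if $i=m$. Its
hypotheses hold, since $\tau m^2\le1$ and $mR\le2^R$. The function $G-G_+-G_-$
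vanishes on $E_{\ell_i}$ and outside $Z_j$, so it belongs to $W$. Therefore
\begin{equation}\label{split}
d(g)\le2^R+1+d(G_+)+d(G_-).
\end{equation}

For the rough part we have
$$\|G_-^{(k-R)}\|\le(2B\tau\ell_i\omega_i)^RM_{i-1}=4^{-R}M_{i-1},$$
so $d(G_-)\le4^{-R}a_{t+1}$. If $i<m$, then
$$\|G_+^{(k+R)}\|\le\Bigl(\frac{2Bm^2}{\ell_i\omega_{i+1}}\Bigr)^RM_{i+1}
=4^{-R}M_{i+1},$$
so $d(G_+)\le4^{-R}a_{t+1}$ as well.

If $i=m$, then $\|G_+^{(2k)}\|\le(2Bk)^k2^RM_m$. Take $\Phi=\Phi_{r,h}$ with
$r=m^2R$ and $h=4/\sigma=1/(32Bk)$, and put $G'=G_+-\Phi(D)G_+$. By Lemma
\ref{smooth}, this enlarges the support by at most $4rh\le m$, and
$$\|(G')^{(k)}\|\le(2h)^k\|G_+^{(2k)}\|\le8^{-k}2^RM_m\le4^{-R}M_m.$$
The same lemma gives $\Phi\le4^{-r}$ outside $[-\sigma,\sigma]$. By
\eqref{weights},
$$d(\Phi(D)G_+)\le4^{-r}\sigma^{-2k}(2Bk)^k2^RM_m\le2^R.$$
Thus $d(G_+)\le2^R+4^{-R}a_{t+1}$. In all cases \eqref{split} gives
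\eqref{recursion}.

\medskip
\emph{End of the proof.} Iterating \eqref{recursion} $2m^2$ times, we obtain
$$a_0\le6\cdot2^R+2^{-2m^2R}\,4^{m^2R}\le2^{R+3}.$$
Let $k=mR$. Let $g_0$ be zero outside $S$ and proportional to
$\cos^k(4\pi(x-1/4))$ on $S$, with $\|g_0\|=1$. Then $g_0\in H^k$, and
$\|g_0^{(k)}\|\le(4\pi k)^k$ by Parseval's identity on $S$. Since
$4\pi m/\omega_i\le\ell_i$,
$$d(g_0)\le a_0\,\frac{(4\pi k)^k}{M_m}\le2^{R+3}\prod_{i=1}^m\ell_i^R
=2^{R+3-m(m+1)R/2}<\varepsilon:=2^{-m^2R/2}.$$
Choose $f\in PW(\Sigma)$ and $w\in W$ with $\|g_0-f-w\|<\varepsilon$. On $E$
both $g_0$ and $w$ vanish, so $\|f\|_E<\varepsilon$. On $S$ the function $w$
vanishes, so $\|f\|\ge1-\varepsilon\ge1/2$. This proves \eqref{claim}.

Now let $n\ge2e^{14m^4}$ and $b\ge1$, and take
$R=\lfloor nb/(514Bm)\rfloor$, which exceeds $\theta$. By \eqref{size} the set
$\Sigma$ is contained in a union $\Sigma'$ of $n$ intervals of length $b$. So
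\eqref{claim} gives
\begin{equation}\label{final}
K(E,\Sigma')\ge\exp(c\,nb\,m).
\end{equation}
The set $E$ depends only on $m$. For small $\gamma$, let $m$ be the largest
integer with $\tau\ge\gamma$. Then $m$ is comparable to $\gamma^{-1/2}$, and
Theorem \ref{main} is proved.

\medskip
If instead we choose for $m$ the largest integer with $4^{-m}\ge\rho$, then
\eqref{final} and Theorem \ref{upper} match:

\begin{corollary}
Let $\rho>0$ be sufficiently small, and let $0<\gamma\le c/\log^2(1/\rho)$,
$n\ge\exp(C\log^4(1/\rho))$ and $b\ge1$. Let $E$ range over the $\gamma$-thick
sets which contain an interval of length $\rho$ in every unit interval, and
$\Sigma$ over the unions of $n$ intervals of length $b$. Then
$$c\,nb\log(1/\rho)\le\sup_{E,\Sigma}\log K(E,\Sigma)\le C\,nb\log(1/\rho).$$
\end{corollary}

In this range the constant is governed by the length of the intervals in $E$,
and not by the density as in \eqref{one}. Taking $\gamma$ of order
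$(\log n)^{-1/2}$ in Theorem \ref{main}, we also get:

\begin{corollary}
If $K(\gamma,n,b)\le(C/\gamma)^{\kappa(n)(1+b)}$ for all $\gamma$, $n$ and $b$,
then
$$\kappa(n)\ge\frac{c\,n(\log n)^{1/4}}{\log\log n}$$
for all large $n$.
\end{corollary}

The lower bounds pass to $\RR^d$ on replacing $E$ by $E\times\RR^{d-1}$ and
$\Sigma$ by $\Sigma\times[0,b]^{d-1}$. We have not determined the exact order
of $K(\gamma,n,b)$ over all measurable thick sets. In particular, we do not
prove that the power $\gamma^{-1/2}$ is the largest possible, nor that
$\log K(\gamma,n,b)=O(n(1+b))$ for fixed $\gamma$.

\end{document}
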